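\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\overline{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jump}{\mathbf{0}'}
\newcommand{\djump}{\mathbf{0}''}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Computable classifications of closed topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how hard it is to recognise a closed topological manifold from its metric alone. For every $n\geq1$, the index set of closed $n$-manifolds among computable Polish spaces is $\Pi^0_4$-complete, and so is the index set of each individual closed $n$-manifold. Every computable presentation of a closed manifold has a $\djump$-computable atlas, and any two presentations are $\djump$-computably homeomorphic. The latter bound is optimal for every manifold of positive dimension. In the hyperspace of the Hilbert cube, the corresponding classes are $F_{\sigma\delta}$ and not $G_{\delta\sigma}$. Earlier work gave arithmetical bounds for surfaces and a sharp index set bound for the circle.
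\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The definition of a manifold asserts that certain homeomorphisms exist, but it does not say how to find them. Suppose that a space is given to us only through the distances between the points of a dense sequence. We consider three questions about such a space.

\begin{enumerate}
\item[(Q.1)] If it is a closed manifold, how hard is it to find an atlas, or a homeomorphism onto another copy?
\item[(Q.2)] How hard is it to tell whether it is a closed $n$-manifold, or a copy of a particular one such as $S^n$?
\item[(Q.3)] What is the Borel class of these properties among compact metric spaces?
\end{enumerate}

Throughout, a \emph{closed manifold} is a compact connected topological manifold without boundary. It need not be smoothable or triangulable.

Harrison-Trainor and Melnikov \cite{HTM} studied the first two questions for surfaces. They showed that a computable closed surface has an arithmetical atlas and triangulation, and that the homeomorphism problem for such surfaces is arithmetical. Harrison-Trainor and Haydar \cite{HTH} proved that the presentations of the circle form a $\boldsymbol\Pi^0_4$-complete set. These papers leave open the exact bounds for surfaces and the case of dimension at least three. The classes in (Q.3) are known to be Borel, since every homeomorphism class of compacta is Borel \cite{RN} and there are only countably many closed manifolds \cite{CK}. That argument does not locate them in the hierarchy. The recent papers \cite{BS,IW} address a different problem, the complexity of homeomorphism of manifolds under Borel reducibility.

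We answer all three questions, with sharp bounds, in every dimension. The method comes from the proof by Franklin, H\"olzl, Melnikov, Ng and Turetsky \cite{FHMNT} that the Banach space $C[0,1]$ has an arithmetical index set. They first show that one can arithmetically recognise the \emph{balls} that contain a coordinate function, in their case a strictly monotonic one. They then choose a nested sequence of such balls, with side conditions that keep the limit from degenerating. We do the same with balls of maps from the given space to a model manifold. Our main task is to recognise, with only two jumps, the balls that contain a homeomorphism.

\subsection{Computable Polish spaces}

A \emph{computable presentation} of a Polish space consists of a compatible complete metric and a dense sequence $(x_k)$ for which the reals $d(x_j,x_k)$ are uniformly computable. A map between presented spaces is \emph{$A$-computable} if the oracle $A$ can turn approximations to a point into approximations to its image. We call a homeomorphism $A$-computable when both it and its inverse are. An \emph{$A$-computable atlas} is a finite family of $A$-computable homeomorphisms from an open cube onto open sets that cover the space.

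\begin{theorem}\label{thm:atlas}
Every computable presentation of a closed manifold has a $\djump$-computable atlas. Any two computable presentations of the same closed manifold are $\djump$-computably homeomorphic.
\end{theorem}

The first jump makes compactness effective. The second computes a modulus of local contractibility. This is less than the definition of local contractibility seems to require, and the saving comes from Poincar\'e duality.

\subsection{Recognition via index sets}

Fix an effective list $(X_e)_{e\in\omega}$ of all, possibly partial, computable presentations. The \emph{index set} of a class of spaces is the set of $e$ such that $X_e$ is total and presents a member of the class. The definition of a manifold only shows that the index sets in (Q.2) are $\Sigma^1_1$.

\begin{theorem}\label{thm:index}
Let $n\geq1$ and let $M$ be a closed $n$-manifold.
\begin{enumerate}
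\item The index set of the class of closed $n$-manifolds is $\Pi^0_4$-complete. So is the index set of the class of spaces homeomorphic to $M$.
\item There are two computable presentations of $M$ such that every oracle computing a homeomorphism between them computes $\djump$.
\end{enumerate}
\end{theorem}

\subsection{Manifolds among compact sets}

Let $Q=[0,1]^\omega$ be the Hilbert cube, and let $\mathcal K(Q)$ be the space of its nonempty compact subsets with the Hausdorff metric. Our proofs relativise, which gives a statement with no reference to computability.

\begin{theorem}\label{thm:borel}
Let $n\geq1$ and let $M$ be a closed $n$-manifold. The sets
\[
\{X\in\mathcal K(Q)\mid X\text{ is a closed $n$-manifold}\}\quad\text{and}\quad\{X\in\mathcal K(Q)\mid X\cong M\}
\]
are $\boldsymbol\Pi^0_3$-complete. In particular, they are $F_{\sigma\delta}$ and not $G_{\delta\sigma}$.
\end{theorem}

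Section~\ref{sec:background} collects the tools from computable analysis and topology. Sections~\ref{sec:atlas}, \ref{sec:index} and~\ref{sec:borel} prove the three theorems in order. Section~\ref{sec:conclusion} discusses the results and their limits.

\section{Background on approximating homeomorphisms}\label{sec:background}

The ideas in this section are known. We give proofs where we need a particular effective or quantitative form. The dimension $n\geq1$ is fixed from now on, and all algorithms may depend on it.

Euclidean spaces carry the maximum norm, and $Q$ carries the metric $\sup_k2^{-k}|x_k-y_k|$. We write $N_r(K)$ and $\cN_r(K)$ for the open and closed $r$-neighbourhoods of $K$. A \emph{box} is a product of nondegenerate closed intervals with rational endpoints. Numerical inputs to algorithms are rational. All maps are continuous unless stated otherwise.

\subsection{Effective compactness}

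A compact subset $P$ of $Q$ or $\R^m$ is \emph{$A$-compact} if $A$ computes, for each $k$, a finite set of rational points within Hausdorff distance $2^{-k}$ of $P$. We use the following standard facts, all of which hold uniformly; see \cite{DM}. Products and $A$-computable images of $A$-compact sets are $A$-compact. An $A$-computable map on $P$ has an $A$-computable norm and modulus of continuity, and an $A$-computable inverse if it is injective. Universal quantification over $P$ preserves $A$-semidecidability of open conditions.

\begin{fact}\label{fact:compact}
If $X_e$ is compact, then $x\mapsto(\min\{1,d(x,x_k)\})_k$ is a computable homeomorphism onto a $\jump$-compact subset of $Q$, uniformly in $e$.
\end{fact}

\begin{proof}
The map is $1$-Lipschitz, and we invert it by waiting for a small coordinate. The statement that every $x_j$ is at distance at most $2^{-k}$ from $\{x_0,\dots,x_m\}$ is $\Pi^0_1$, so $\jump$ finds such an $m$ for each $k$.
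\end{proof}

A \emph{basic ball} $B(p,r)$ in $C(P,\R^m)$ is an open ball with rational radius $r$ whose centre $p$ is a rational polynomial map. The next lemma is an effective Baire category argument. It abstracts the final construction of \cite[Section 5]{FHMNT}.

\begin{lemma}\label{lem:balls}
Let $P$ be $A$-compact and let $\E\subseteq C(P,\R^m)$. Suppose that the set of basic balls meeting $\E$ is $A$-c.e. Then, uniformly in such a ball, $A$ computes a map that lies in the ball and in the closure of $\E$. If $\E$ consists of injective maps, the computed map can be made injective.
\end{lemma}

\begin{proof}
Start with the given ball. At stage $s$, with current ball $B(p',r')$, search for a basic ball $B(p,r)$ such that:
\begin{enumerate}
\item $r<2^{-s}$ and $\|p-p'\|+r<r'$;
\item $B(p,r)$ meets $\E$;
\item in the injective case, $|p(x)-p(x')|>2r$ whenever $d(x,x')\geq2^{-s}$.
\end{enumerate}
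These conditions are $A$-semidecidable. They hold for every sufficiently small basic ball containing a fixed member of $\E\cap B(p',r')$, so the search halts. The centres converge to a map that lies in all the chosen balls. It is in the closure of $\E$ by (2), and it is injective if (3) was imposed.
\end{proof}

\subsection{Local contractibility}

\begin{definition}
A \emph{contraction modulus} for a compact $Y\subseteq\R^m$ is a function $\mu$ on the positive rationals, with positive rational values, such that every compact $S\subseteq Y$ of diameter less than $\mu(\eps)$ is null-homotopic in $Y\cap N_\eps(S)$. We call $Y$ an \emph{$A$-ANR} if it is $A$-compact and has an $A$-computable contraction modulus.
\end{definition}

The empty set counts as null-homotopic. A map $f\colon Z\to Y$ is a \emph{$\delta$-equivalence} if there are a map $g\colon Y\to Z$, a homotopy from $\id_Y$ to $fg$ whose tracks have diameter less than $\delta$, and a homotopy from $\id_Z$ to $gf$ whose tracks have $f$-images of diameter less than $\delta$.

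\begin{lemma}\label{lem:anr}
Let $P$ be $A$-compact and let $Y,Z$ be $A$-ANRs. The following hold uniformly.
\begin{enumerate}
\item $A$ computes a dense sequence in $C(P,Y)$.
\item Being a $\delta$-equivalence is an open, $A$-semidecidable condition on $f\in C(Z,Y)$.
\item If $K$ is a finite union of boxes and $V$ is a finite union of interiors of boxes, it is $A$-semidecidable whether $K\cap Y$ is null-homotopic in $V\cap Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute $\rho=\rho(\eps)\leq\eps$ such that some retraction $N_\rho(Y)\to Y$ moves points by less than $\eps$. This is Borsuk's construction \cite{Bor}. Put $\eps_m=\eps/4$, $\eps_{k-1}=\min\{\mu(\eps_k/8),\eps_k/8\}$ and $\rho=\eps_0/10$. Triangulate $\R^m\setminus Y$ so that the diameter of each simplex is at most its distance from $Y$. Keep the simplices that meet $N_\rho(Y)$, together with their faces, and send each vertex to a nearest point of $Y$. Inductively, the boundary of a $k$-simplex has an image of diameter less than $\eps_{k-1}$, so it has a filling in $Y$ of diameter less than $\eps_k/2$. Choose such a filling whose diameter exceeds the infimum by at most the distance from the simplex to $Y$. This choice makes the resulting retraction continuous at $Y$. Only $\rho$ has to be computed, not the retraction.

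It follows that maps $u,v$ into $Y$ with $\|u-v\|<\rho(\eps)$ are homotopic in $Y$ through maps within $2\eps$ of $u$: retract the linear homotopy. We may use the same $\rho$ for $Y$ and $Z$.

(1) A basic ball $B(p,r)$ meets $C(P,Y)$ if and only if there are $\eps$ and a rational polynomial map $p'$ with $p'(P)\subseteq N_{\rho(\eps)}(Y)$ and $\|p-p'\|+\eps<r$. Apply Lemma~\ref{lem:balls}.

(2) Search the sequences from (1) for $g$ and two homotopies, and search for $\eps$, subject to two requirements. The ends of the homotopies must be within $\rho(\eps)$ of the required maps. The diameter bounds must hold for the closed $2\eps$-neighbourhoods of the tracks. These conditions are open and semidecidable. They can be met if $f$ is a $\delta$-equivalence. Conversely, if they are met, the preceding observation corrects the ends.

(3) Suppose $K\cap Y\neq\emptyset$, since emptiness is semidecidable. By the homotopy extension property, a null-homotopy extends to a map $Y\times[0,1]\to Y$. Search for an approximation to it as in (2), now requiring that the closed $2\eps$-neighbourhood of the image of $(K\cap Y)\times[0,1]$ lie in $V$.
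\end{proof}

\subsection{Controlled topology}

We use two deep theorems. The first is the $\alpha$-approximation theorem.

\begin{theorem}\label{thm:alpha}
Let $M$ be a closed $n$-manifold with a metric. For every $\eps>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed $n$-manifold to $M$ is within $\eps$ of a homeomorphism.
\end{theorem}

For $n\geq5$ this is due to Chapman and Ferry \cite{CF}. For $n=4$ see Ferry and Weinberger \cite{FW}; this case rests on Quinn's five-dimensional controlled $h$-cobordism theorem \cite{Qui}. For $n=2,3$ it is due to Jakobsche \cite{Jak2,Jak3}, using the Poincar\'e conjecture \cite{MT} when $n=3$. The case $n=1$ is elementary.

The second is the deformation theorem for embeddings, in its extension form.

\begin{theorem}[Edwards and Kirby {\cite[Theorem 5.1]{EK}}]\label{thm:EK}
In $\R^n$, let $U$ be an open neighbourhood of a compact set $C$, and let $F'$ be an open neighbourhood of a closed set $F$. For every $\eps>0$ there is $\delta>0$ with the following property. If an embedding $u\colon U\to\R^n$ moves points by less than $\delta$ and is the identity on $U\cap F'$, then $u$ agrees on $C$ with a homeomorphism of $\R^n$ that moves points by less than $\eps$, has compact support in $U$, and is the identity on $F$.
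\end{theorem}

Neither statement tells us how to compute $\delta$. In Euclidean space, the familiar device of rescaling reduces this to knowing one constant.

Put $\ell=10\cdot2^n$. A \emph{grid cube} is a translate of $T_0=[0,\ell]^n$ by an element of $\ell\Z^n$. Colour the grid cubes with the colours $1,\dots,2^n$ according to the parities of their coordinates. Distinct cubes of one colour are at distance at least $\ell$. For a finite union $P$ of grid cubes, let $P_j$ be the union of its cubes of colour at most $j$. Put $b_j=2(2^n-j)+1$, so that $b_{j-1}=b_j+2$ and $2b_0+1<\ell$.

\begin{lemma}\label{lem:linear}
There is a rational $c\in(0,1)$ such that the following holds for all compact $K\subseteq\R^n$ and all $r>0$. Every embedding $u\colon N_r(K)\to\R^n$ that moves points by less than $cr$ agrees on $K$ with a homeomorphism of $\R^n$ that is supported in $N_r(K)$ and moves points by less than $r$.
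\end{lemma}

\begin{proof}
Rescale so that $r=2\ell$, and let $P$ be the union of the grid cubes meeting $K$. We find homeomorphisms $w_j$ such that $u_j=w_j^{-1}\cdots w_1^{-1}u$ is the identity on $\cN_{b_j}(P_j)$. For each cube $T$ of $P$ of colour $j$, apply Theorem~\ref{thm:EK} to $u_{j-1}$ with
\[
C=\cN_{b_j}(T),\quad U=N_{b_j+1}(T),\quad F=\cN_{b_j}(P_{j-1}),\quad F'=N_{b_j+1}(P_{j-1}).
\]
The sets $U$ are pairwise disjoint. Let $w_j$ be the product of the resulting homeomorphisms.

Only the cubes adjacent to $T$ affect this application, so up to translation only finitely many configurations occur. Choosing the tolerances backwards from $j=2^n$, we obtain a tolerance for $u$ that is independent of $K$ and under which $w_1\cdots w_{2^n}$ is as required.
\end{proof}

A \emph{$\delta$-map} is a map whose point preimages have diameter less than $\delta$. The next lemma is a form of the duality argument in Ferry's work on such maps \cite{Fer}. It is essential for us that $\delta$ does not depend on the target.

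\begin{lemma}\label{lem:duality}
Let $X\subseteq\R^m$ be a closed $n$-manifold and let $\eps>0$. There is $\delta>0$ with the following property. If $f$ is a $\delta$-map from $X$ to a closed $n$-manifold $M$, and $K\subseteq M$ is compact with $\diam f^{-1}(K)<\delta$, then $K$ is null-homotopic in $f(N_\eps(f^{-1}(K)))$.
\end{lemma}

\begin{proof}
Neighbourhoods are taken in $X$. Let $L=2^{n+1}+2$. By compactness there is $\gamma>0$ such that every set of diameter less than $\gamma$ lies in the first member of a chain $U_0\subseteq\dots\subseteq U_L$ of open sets with $U_j\cong\R^n$, $N_\gamma(U_j)\subseteq U_{j+1}$ and $\diam U_L<\eps$.

Let $f$ be a $\delta$-map. Cover $f(X)$ by finitely many open sets whose preimages are nonempty and have diameter less than $\delta$. Pick a point in each preimage and average these points with a partition of unity. Compose with a fixed neighbourhood retraction onto $X$. If $\delta<\gamma$ is small enough, depending only on $X$ and $\gamma$, this gives a map $g$ from a neighbourhood of $f(X)$ to $X$ such that $gf$ is homotopic to $\id_X$ with tracks of diameter less than $\gamma$. In particular, every sufficiently small open neighbourhood of $f(X)$ has nonzero $H_n(\,\cdot\,;\Z/2)$, and so equals $M$. Thus $f$ is onto.

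Assume $K\neq\emptyset$ and choose a chain with $f^{-1}(K)\subseteq U_0$. Put $V_j=g^{-1}(U_j)$. For $j<L$ we have
\[
f(U_j)\subseteq V_{j+1},\qquad f^{-1}(V_j)\subseteq U_{j+1},\qquad V_j\subseteq f(U_{j+1}).
\]
For $3\leq j<L$, let $W_j$ be the component of $V_j$ containing $f(U_{j-1})$, and let $O_j$ be the component of $f^{-1}(W_j)$ containing $U_{j-1}$. The map $f\colon O_j\to W_j$ is proper. Since $O_j\subseteq U_{j+1}$, the manifold $O_j$ is orientable.

We check that this map has degree $\pm1$. Fix $x_0\in U_0$ and a generator $a$ of $H^n(X,X\setminus\{x_0\};\Z)$. The compact set $g^{-1}(x_0)$ lies in $W_j$, so $g^*a$ defines a class in $H^n_c(W_j;\Z)$. Because the tracks of our homotopy are short, $gf$ is homotopic to the inclusion as a map of pairs
\[
(X,X\setminus\overline{U_1})\to(X,X\setminus\{x_0\}).
\]
Hence $f^*g^*a$ generates $H^n_c(O_j;\Z)\cong\Z$. The group $H^n_c(W_j;\Z)$ therefore cannot be $\Z/2$. So $W_j$ is orientable and the degree is $\pm1$.

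A proper map of degree $\pm1$ is surjective on fundamental groups and, by Poincar\'e duality, on homology. The composite $O_j\to W_j\subseteq W_{j+2}$ factors through the contractible set $U_{j+1}$. Consequently each inclusion in the chain $W_3\subseteq W_5\subseteq\dots\subseteq W_{L-1}$ is trivial on $\pi_1$ and on reduced homology.

A composite of $2^k-1$ such inclusions factors, up to homotopy, through a $k$-connected CW complex. For $k=1$, attach $2$-cells to kill $\pi_1$. For the inductive step, factor the first and the last $2^k-1$ inclusions through $k$-connected complexes $Y$ and $Y'$. The intervening map $Y\to Y'$ vanishes on $H_{k+1}$, and hence on $\pi_{k+1}$ by the Hurewicz theorem. It therefore extends over cells that kill $\pi_{k+1}(Y)$.

Take $k=n$. As $W_3$ is dominated by an $n$-dimensional complex, it is null-homotopic in $W_{L-1}$. Finally, $K\subseteq W_3$ and $W_{L-1}\subseteq f(U_L)\subseteq f(N_\eps(f^{-1}(K)))$.
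\end{proof}

\section{Proof of Theorem~\ref{thm:atlas}}\label{sec:atlas}

We prove a uniform and relativised version, which the later sections need. We compare the given space with manifolds that come with computable coordinates. For $x\in\R^n$ let
\[
\beta(x)=\max\{0,3-|x|\}\cdot(1,x)\in\R^{n+1}.
\]
This map is injective and nonzero on $(-3,3)^n$ and vanishes elsewhere.

\begin{definition}\label{def:model}
A \emph{model} is a tuple of computable maps $\psi_1,\dots,\psi_k\colon[-3,3]^n\to(\R^{n+1})^k$ such that, for $M=\bigcup_j\psi_j([-1,1]^n)$:
\begin{enumerate}
\item the $j$th block of coordinates of $\psi_j$ is $\beta$;
\item the image of $\psi_j$ lies in $M$ and contains every point of $M$ whose $j$th block is nonzero;
\item $M$ is connected.
\end{enumerate}
We also refer to $M$ itself as the model.
\end{definition}

Each $\psi_j$ maps $(-3,3)^n$ onto the open subset of $M$ where the $j$th block is nonzero, and its inverse can be read off from that block. So a model is a closed $n$-manifold with a computable atlas. Contracting linearly in the charts shows that it is a computable ANR, uniformly in its index.

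The following proposition is proved in Subsection~\ref{sub:technical}. It is an effective counterpart of the countability theorem of \cite{CK}. For finite descriptions of $4$-manifolds, compare \cite{FZ}.

\begin{proposition}\label{prop:list}
There is a $\jump$-computable sequence of indices of models $M_0,M_1,\dots$ such that every closed $n$-manifold is homeomorphic to some $M_i$.
\end{proposition}

The oracle is needed only to find the indices. Each $M_i$ is computable outright, so $\jump$ answers every semidecidable question about it, uniformly in $i$.

\begin{theorem}\label{thm:uniform}
There is an oracle procedure with the following property. Given an index of an $A$-compact set $X\subseteq Q$ that is a closed $n$-manifold, and given the oracle $J=(A\oplus\jump)'$, it finds a number $i$ and computes a homeomorphism $X\to M_i$. One may also prescribe any $i$ with $M_i\cong X$.
\end{theorem}

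\begin{proof}
Embeddings are dense in $C(X,\R^{2n+1})$ \cite[Chapter V]{HW}. By Lemma~\ref{lem:balls}, $A$ computes one, so we may assume that $X\subseteq\R^{2n+1}$.

\begin{claim}\label{claim:modulus}
$J$ uniformly computes a contraction modulus for $X$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{lem:anr}(1), $A\oplus\jump$ computes a dense sequence in each $C(X,M_i)$. Consider tuples $(i,f,K,V)$ in which $f$ belongs to this sequence and $K,V$ are as in Lemma~\ref{lem:anr}(3). Say that a tuple \emph{refutes} the pair $(\eps,\delta)$ if:
\begin{enumerate}
\item[(a)] $f$ is a $\delta$-map and $\diam f^{-1}(K)<\delta$;
\item[(b)] $f(x')\in V$ whenever $x,x'\in X$, $f(x)\in K$ and $|x-x'|\leq\eps$;
\item[(c)] $K\cap M_i$ is not null-homotopic in $V\cap M_i$.
\end{enumerate}
Conditions (a) and (b) are open in $f$ and are $(A\oplus\jump)$-semidecidable. Condition (c) does not mention $X$, and $\jump$ decides it by Lemma~\ref{lem:anr}(3). Thus $J$ decides whether a pair is refuted. By Lemma~\ref{lem:duality}, for every $\eps$ there is an unrefuted pair $(\eps,\delta)$, and $J$ finds one.

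We show that $\mu(3\eps)=\delta$ works. Let $S\subseteq X$ be compact with $\diam S<\delta$. There is a homeomorphism $h\colon X\to M_i$ for some $i$. Choose $K\supseteq h(S)$ so that $h^{-1}(K)$ has diameter less than $\delta$ and lies in $N_\eps(S)$. Choose $V$ so that
\[
h(X\cap\cN_{2\eps}(S))\subseteq V\cap M_i\subseteq h(X\cap N_{3\eps}(S)).
\]
Then $h$ satisfies (a) and (b), and hence so does some $f$ in the dense sequence. Therefore (c) fails. Applying $h^{-1}$ to the null-homotopy contracts $S$ in $X\cap N_{3\eps}(S)$.
\end{proof}

\begin{claim}\label{claim:alpha}
$\djump$ computes a function $\delta(i,\eps)>0$ such that every $\delta(i,\eps)$-equivalence from a closed $n$-manifold to $M_i$ is within $\eps$ of a homeomorphism.
\end{claim}

\begin{proof}[Proof of claim]
Search for $\delta$ with the following property. For every $j$, every $\delta$-equivalence $f$ in the dense sequence of $C(M_j,M_i)$, and every $\delta'>0$, that sequence contains a $\delta'$-equivalence at distance less than $\eps/3$ from $f$. By Lemma~\ref{lem:anr}(2), this is a $\Pi^0_1(\jump)$ property. Some $\delta$ has it, by Theorem~\ref{thm:alpha} and because all maps sufficiently near a homeomorphism are $\delta'$-equivalences.

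Suppose that $\delta$ has the property. Taking $\delta'$ small and applying Theorem~\ref{thm:alpha}, we see that each $f$ as above is within $2\eps/3$ of a homeomorphism. Such $f$ are dense in the open set of $\delta$-equivalences. Since the $M_j$ exhaust the closed $n$-manifolds, $\delta$ is as required.
\end{proof}

Now $X$ is a $J$-ANR, and $J$ computes $\djump$. Unless $i$ has been prescribed, search for $i$ and a $\delta(i,1)$-equivalence in the dense sequence of $C(X,M_i)$. The search halts, and then $X\cong M_i$ by Claim~\ref{claim:alpha}.

A basic ball $B(p,r)$ contains a homeomorphism $X\to M_i$ if and only if there are $\eps$ and a $\delta(i,\eps)$-equivalence $f$ in the dense sequence with $\|f-p\|+\eps<r$. So the set of these balls is $J$-c.e. By Lemma~\ref{lem:balls}, $J$ computes an injective uniform limit of homeomorphisms $X\to M_i$. Such a limit is onto by compactness, and hence is a homeomorphism.
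\end{proof}

Theorem~\ref{thm:atlas} follows by taking $A=\jump$ and using Fact~\ref{fact:compact}. We pull back the atlas of $M_i$, and we compare two presentations by mapping both onto the same model.

\subsection{The technical proposition}\label{sub:technical}

It remains to prove Proposition~\ref{prop:list}. The informal idea is to imitate the proof of a triangulation theorem, with computable maps in place of piecewise linear ones. For this we need an approximation theorem that uses no oracle. We obtain it by applying a single instance of Theorem~\ref{thm:alpha} to many magnified pieces of a map.

Call an embedding of a box $D\subseteq\R^n$ into $\R^n$ \emph{tame} if it extends to an embedding of a neighbourhood of $D$. By the generalised Schoenflies theorem \cite{Bro}, a tame embedding extends to a homeomorphism of $S^n=\R^n\cup\{\infty\}$.

\begin{lemma}\label{lem:tame}
The set of basic balls of $C(D,\R^n)$ that contain a tame embedding is c.e., uniformly in $D$.
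\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:linear}. Fix $\eta>0$ so small that the numbers $\eta_j=(3/c)^j\eta$ satisfy $\eta_{2^n}<1/2$. Call $f\colon S^n\to S^n$ \emph{good over} a grid cube $T$ if there is a homeomorphism $h_T$ of $S^n$ such that $|h_T(y)-f(y)|<\eta$ whenever $h_T(y)$ or $f(y)$ lies in $N_\ell(T)$.

\begin{claim}
If $f$ is good over every cube of a finite union $P$ of grid cubes, then there is an embedding $g\colon N_1(P)\to S^n$ with $|fg(x)-x|<1$ for all $x$.
\end{claim}

\begin{proof}[Proof of claim]
We construct embeddings $g_j$ of $N_{b_j}(P_j)$ with $|fg_j(x)-x|<\eta_j$, starting with the empty map. Write $b=b_j$, and let $T$ be a cube of $P$ of colour $j$. On $N_{b+2}(P_{j-1})\cap N_{b+2}(T)$, the embedding $h_Tg_{j-1}$ moves points by less than $2\eta_{j-1}$. By Lemma~\ref{lem:linear}, it agrees on
\[
K_T=\cN_{b+1}(P_{j-1})\cap\cN_{b+1}(T)
\]
with a homeomorphism $w_T$ of $\R^n$ that moves points by less than $2\eta_{j-1}/c$.

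Let $g_j$ be $g_{j-1}$ on $N_b(P_{j-1})$ and $h_T^{-1}w_T$ on each $N_b(T)$. The definitions agree on overlaps, and the error is less than $\eta+2\eta_{j-1}/c\leq\eta_j$. Two points with the same image are therefore less than $1$ apart. If they do not lie in a common piece, they are points $x\in N_b(P_{j-1})$ and $x'\in N_b(T)$ for some $T$. But then $x\in K_T$, so $h_T^{-1}w_T$ takes the same value at $x$ and $x'$. Hence $g_j$ is injective.
\end{proof}

By Theorem~\ref{thm:alpha} there is a rational $\delta_0>0$ such that every $\delta_0$-equivalence $S^n\to S^n$ is good over $T_0$. We build this one number into the algorithm. Let $\tau_T$ be the translation taking $T$ to $T_0$. Enumerate $B(p,r)$ if there are an integer $s>0$, a finite union of grid cubes $P\supseteq sD$, and a map $f$ in the dense sequence of $C(S^n,S^n)$ such that:
\begin{enumerate}
\item $\tau_Tf$ is a $\delta_0$-equivalence for every cube $T$ of $P$;
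\item whenever $x\in D$ and $|f(y)-sx|\leq1$, we have $y\in\R^n$ and $|y-p(x)|<r$.
\end{enumerate}
These conditions are semidecidable. If they hold, the claim applies, and $x\mapsto g(sx)$ is a tame embedding in $B(p,r)$.

Conversely, suppose that $B(p,r)$ contains the restriction of a homeomorphism $h$ of $S^n$. For large $s$, the homeomorphism $f=s\cdot h^{-1}$ satisfies (1) and (2). Both conditions are open, so a member of the dense sequence satisfies them too.
\end{proof}

\begin{lemma}\label{lem:relative}
Let $K$ be a possibly empty finite union of boxes in the interior of $D$, and let $u\colon\cN_{r_0}(K)\to\R^n$ be a computable embedding. Let $\E(D,K,u)$ be the set of tame embeddings of $D$ that agree with $u$ on some neighbourhood of $K$. The set of basic balls meeting $\E(D,K,u)$ is c.e., uniformly in these data.
\end{lemma}

\begin{proof}
We claim that $B(p,t)$ meets $\E(D,K,u)$ exactly when there are a positive rational $r<r_0$ with $\cN_{2r}(K)\subseteq\operatorname{int}D$ and a tame embedding $w$ of $D$ such that:
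\begin{enumerate}
\item $|u(x)-w(x)|<|w(x')-w(x)|$ whenever $x\in\cN_r(K)$ and $|x'-x|=cr/2$;
\item $|w(x')-p(x)|<t$ whenever $x,x'\in D$ and $|x'-x|\leq r$.
\end{enumerate}
These conditions define an effectively open set of maps $w$, so the lemma then follows from Lemma~\ref{lem:tame}.

A member of $\E(D,K,u)\cap B(p,t)$ satisfies (1) and (2) for small $r$. Conversely, (1) implies that the segment from $w(x)$ to $u(x)$ misses the frontier of the open set $w(N_{cr/2}(x))$. Thus $u(x)$ lies in that set. So $w^{-1}u$ is an embedding of $N_r(K)$ that moves points by less than $cr/2$. By Lemma~\ref{lem:linear}, it agrees on $\cN_{r/2}(K)$ with a homeomorphism $v$ that is supported in $N_r(K)$ and moves points by less than $r/2$. Then $wv\in\E(D,K,u)$, and $wv\in B(p,t)$ by (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
\emph{A pseudogroup of computable maps.} Using $\jump$, we enumerate indices for a family $G$ of computable embeddings of boxes into $\R^n$. A \emph{$G$-word} is a composite of members of $G$, restricted to the interiors of their boxes, and of inverses of such restrictions. It is a computable open embedding with effectively open domain. For inverses, the segment argument above enumerates the domain.

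A \emph{description} of a map on a finite union of boxes $L$ consists of finitely many boxes whose interiors cover $L$, with a $G$-word defined on each box, such that the words agree on overlaps. Being defined on a box is $\Sigma^0_1$, and agreement is $\Pi^0_1$. Injectivity of the described map on $L$ is then $\Sigma^0_1$, since only pairs of points at least a Lebesgue number apart need checking. So $\jump$ recognises the descriptions of embeddings.

Begin by putting into $G$ the restrictions of invertible rational affine maps to boxes. Whenever an embedding $u$ as in Lemma~\ref{lem:relative} has a description in terms of the maps enumerated so far, and a basic ball meets $\E(D,K,u)$, add the computable embedding in that ball given by Lemma~\ref{lem:balls}. It agrees with $u$ on $K$.

Let $\Gamma$ be the pseudogroup of open embeddings that are locally $G$-words. By construction:
\begin{itemize}
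\item[$(*)$] If a tame embedding $e$ of $D$ belongs to $\Gamma$ near a compact set $K\subseteq\operatorname{int}D$, then $e$ is a uniform limit of members of $G$ that agree with $e$ on $K$.
\end{itemize}

\emph{Straightening an embedding.} Let $Y$ be a manifold with a $\Gamma$-atlas, let $U\subseteq\R^n$ be open, let $e\colon U\to Y$ be an open embedding, and let $L\subseteq U$ be compact. We claim that there is a homeomorphism $v$ of $\R^n$, compactly supported in $U$ and arbitrarily close to the identity, such that $ev$ is a $\Gamma$-map near $L$.

Cover $L$ by boxes $C_1,\dots,C_k$, where $C_j$ lies in the interior of a box $D_j\subseteq U$ that $e$ maps into a chart. The last property survives small changes of $e$. Suppose that $e$ is already a $\Gamma$-map near $F=C_1\cup\dots\cup C_{j-1}$. Choose $r$ so that it is a $\Gamma$-map near $\cN_{2r}(F)$ and $\cN_{2r}(C_j)\subseteq\operatorname{int}D_j$. Reading $e$ in the chart, use $(*)$ to find $w\in G$ that is close to $e$ on $D_j$ and equal to it on $\cN_{2r}(F)\cap\cN_{2r}(C_j)$.

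Apply Theorem~\ref{thm:EK} to $e^{-1}w$ on $N_{2r}(C_j)$. It gives a small homeomorphism $v_j$, supported there, that equals $e^{-1}w$ on $\cN_r(C_j)$ and is the identity on $\cN_r(F)$. Then $ev_j$ is a $\Gamma$-map near $F\cup C_j$. The claim follows by induction.

\emph{Every closed $n$-manifold $M$ has a $\Gamma$-atlas.} Suppose that an open neighbourhood $Y$ of a compact set $C\subseteq M$ has one, and let $\varphi\colon\R^n\to M$ be a chart. Choose an open $Y'$ with $C\subseteq Y'\subseteq\overline{Y'}\subseteq Y$. Straighten $\varphi$ on $\varphi^{-1}(Y)$, taking for $L$ a compact neighbourhood of $\varphi^{-1}(\overline{Y'})\cap[-3,3]^n$. If $v$ is small enough, the restriction of $\varphi v$ to $(-2,2)^n$ is compatible with the atlas of $Y'$, and its image contains $\varphi([-1,1]^n)$. So a neighbourhood of $C\cup\varphi([-1,1]^n)$ has a $\Gamma$-atlas. Finitely many such steps cover $M$.

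\emph{Listing the models.} Choose $\Gamma$-charts $\varphi_1,\dots,\varphi_k\colon(-4,4)^n\to M$ such that the images of $[-1,1]^n$ cover $M$. Let $\Phi\colon M\to(\R^{n+1})^k$ have $j$th block $\beta\varphi_j^{-1}$, extended by zero. This is an embedding. The maps $\psi_j=\Phi\varphi_j$ on $[-3,3]^n$ satisfy the three conditions of Definition~\ref{def:model}. Locally, each block of $\psi_j$ is either zero or $\beta$ composed with a $G$-word. Hence $\psi_j$ is computable, and it is specified by finitely many such formulas on boxes.

With $\jump$ we enumerate all consistent finite specifications of this kind. For total computable maps, the three conditions are $\Pi^0_1$. Indeed, (1) and (2) assert that certain computable functions, built from distances to computably compact sets, vanish identically. Disconnectedness of a computably compact set is semidecidable. Keeping the specifications that satisfy the conditions gives the required list.
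\end{proof}

\section{Proof of Theorem~\ref{thm:index}}\label{sec:index}

We begin with the upper bound. Run the procedure of Theorem~\ref{thm:uniform} on an arbitrary $A$-compact set $X$. We may take its output to be a number $i$ followed by a sequence of rational polynomial maps $p_s$. Say that it \emph{succeeds} if $i$ and all the $p_s$ are defined and:
\begin{itemize}
\item $\|p_s-p_{s+1}\|\leq2^{-s}$ on $X$ for every $s$;
\item the Hausdorff distance between $p_s(X)$ and $M_i$ is at most $2^{1-s}$ for every $s$;
\item for every $k$ there is $s$ such that $|p_s(x)-p_s(x')|>2^{2-s}$ for all $x,x'\in X$ with $d(x,x')\geq2^{-k}$.
\end{itemize}
Success implies that $\lim_sp_s$ is a homeomorphism $X\to M_i$. So the procedure succeeds exactly when $X$ is a closed $n$-manifold. With $i$ prescribed, it succeeds exactly when $X\cong M_i$. Success is a $\Pi^0_2(J)$ condition, that is, a $\Pi^0_3(A\oplus\jump)$ condition. Being a total presentation of a compact space is $\Pi^0_3$. By Fact~\ref{fact:compact}, both index sets are therefore $\Pi^0_4$.

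\medskip

For the lower bounds, we push thin fingers out of $M$ and lay them along an arc in $M$. Finitely many fingers along one arc do no harm, whereas infinitely many destroy local connectedness. A presentation cannot withdraw a point. It can nevertheless shorten a finger, because the manifold underneath can be raised slightly to pass through the abandoned points.

By Proposition~\ref{prop:list} we may assume that $M$ is a model. Identify $(-3,3)^n$ with its image under the first chart, and let $e_1$ be the first basis vector. Put $a_i=4^{-i-1}$. For $i,t\in\omega$, let $B_{i,t}$ be the open ball with centre $(2-2^{-t-1})a_ie_1$ and radius $2^{-t-3}a_i$. These balls have disjoint closures and lie in the slabs $a_i<x_1<2a_i$. In particular, they miss
\[
H=\{x\in(-1,1)^n\mid 2a_i<x_1<4a_i\text{ for some }i\}.
\]
Let $\lambda_{i,t}$ be the tent function on $B_{i,t}$ of height $a_i$, extended by zero.

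Let $E$ be the compact space of all families $(z_{i,t})$ in $\R^{n+1}$ with $|z_{i,t}|\leq2^{1-t}a_i$, under the supremum metric. Define $\theta\colon M\to E$ by $\theta(x)_{i,t}=2^{-t}\lambda_{i,t}(x)\cdot(1,x)$. This map is continuous and vanishes outside the balls. It is nonzero and injective on their union.

For $C\subseteq\omega^2$ write $C_i=\{t\mid(i,t)\in C\}$. Define a possibly discontinuous map $\pi_C\colon M\to M$ as follows. Outside the balls it is the identity. On $B_{i,t}$ it changes only the first coordinate, which becomes
\[
\begin{cases}
x_1+\lambda_{i,t}(x)&\text{if }t\notin C_i,\\
\min\{x_1+\lambda_{i,t}(x),\,2a_i\}&\text{if }t\in C_i.
\end{cases}
\]
Let $Y_C=\{(\pi_C(x),\theta(x))\mid x\in M\}\subseteq M\times E$, with the maximum metric. The image of $B_{i,t}$ is the \emph{finger} $(i,t)$. The $M$-coordinate of a point is its \emph{foot}.

\begin{lemma}\label{lem:fingers}
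\begin{enumerate}
\item $Y_C$ is compact and depends continuously on $C$ in the Hausdorff metric.
\item If every $C_i$ is cofinite, then $Y_C\cong M$.
\item If $t\notin C_i$, then $Y_C$ has two points with a common foot, at distance $2^{-t}a_i$, with the following property. Every connected subset of $Y_C$ containing both has feet in $[-1,1]^n$ whose first coordinates differ by at least $a_i/2$.
\item If some $C_i$ is coinfinite, then $Y_C$ is not locally connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement of the fingers is a compact set $F$ that does not depend on $C$. It contains the segments $[2a_i,3a_i]e_1\times\{0\}$. The union of $F$ with any one finger is compact. For each $\eps$, all but finitely many fingers lie within $\eps$ of $F$, whatever $C$ is. Both assertions follow.

(2) The balls accumulate only at the points $2a_ie_1$ and $0$. The displacement of $\pi_C$ on $B_{i,t}$ is at most $a_i$, and it is at most $2^{-t}a_i$ if $t\in C_i$. Hence $\pi_C$ is continuous. The map $(\pi_C,\theta)$ is always injective, so it is a homeomorphism onto $Y_C$.

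(3) Let $x$ be the centre of $B_{i,t}$ and let $y=\pi_C(x)$. Then $y\in H$ and $y_1\geq5a_i/2$. Take the points $(y,\theta(x))$ and $(y,0)$. The finger is open in $Y_C$, being the set where the block $(i,t)$ is nonzero. It contains the first point and not the second. A connected set containing both must meet its frontier, whose feet lie in $\partial B_{i,t}$.

(4) A locally connected compact metric space is uniformly locally connected, which (3) rules out.
\end{proof}

\begin{lemma}\label{lem:present}
Uniformly in a c.e.\ index of $C$, one can produce a computable presentation of a space of the form
\[
X_C=\{(y,z+\sigma(y))\mid(y,z)\in Y_C\}\subseteq M\times E,
\]
where $\sigma$ is continuous. In particular, $X_C\cong Y_C$, and Lemma~\ref{lem:fingers}(3) holds for $X_C$.
\end{lemma}

\begin{proof}
Enumerate at most one element of $C$ at each stage, and let $\pi_s$ be the map associated with the part enumerated before stage $s$. We maintain a rational piecewise linear function $\sigma_s$ supported in $H$, with $\sigma_0=0$, and a finite list of points. Each listed point has the form
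\[
\bigl(\pi_s(x),\ \theta(x)+\sigma_s(\pi_s(x))\bigr)
\]
for some \emph{parameter} $x$. No two listed points have the same foot in $H$.

Suppose that $(i,t)$ enters $C$ at stage $s$. Call a listed point \emph{stranded} if its parameter $x$ lies in $B_{i,t}$ and its foot $y$ lies in $H$. Obtain $\sigma_{s+1}$ from $\sigma_s$ by adding, for each stranded point, a narrow tent centred at $y$ with peak value $\theta(x)$. Choose the supports inside $H$, disjoint from each other and from the feet of all other listed points. A stranded point now has the required form with the new parameter $y$, since $\pi_{s+1}(y)=y$ and $\theta(y)=0$. Every other listed point keeps its parameter. If nothing enters $C$, let $\sigma_{s+1}=\sigma_s$.

Fix an effective list of nonempty basic open sets of $M$ in which each occurs infinitely often. To finish stage $s$, list a point whose parameter $x$ lies in the $s$th set. Choose $x$ to be a rational point of the chart or a computable point outside $[-1,1]^n$, and so that $\pi_{s+1}(x)$ is not an already used foot in $H$. This is possible because $\pi_{s+1}^{-1}(y)$ is nowhere dense for $y\in H$.

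Each listed point has a computable foot and finitely many nonzero coordinates in $E$, all rational. So the distances are uniformly computable. The block $(i,t)$ of $\sigma_s$ changes at most once, by at most $2^{-t}a_i$. Hence the $\sigma_s$ converge uniformly to a continuous $\sigma$. A point is stranded at most once, so every listed point belongs to $X_C$.

Every parameter other than $0$ and the points $2a_ie_1$ has a neighbourhood on which $\pi_C$ is continuous and on which $\pi_s=\pi_C$ for large $s$. Points listed late enough with parameters in this neighbourhood are never stranded. The points of $X_C$ with the exceptional parameters are limits of points with parameters in $H$. Thus the list is dense in $X_C$.

The homeomorphism $(y,z)\mapsto(y,z+\sigma(y))$ preserves feet, and it preserves distances between points with a common foot. This gives the last assertion.
\end{proof}

Cofiniteness of c.e.\ sets is $\Sigma^0_3$-complete \cite{Soa}. So for every $\Pi^0_4$ set $R$ there are uniformly c.e.\ sets $C^e\subseteq\omega^2$ such that $e\in R$ exactly when every $C^e_i$ is cofinite. If $e\in R$, then $X_{C^e}\cong M$. Otherwise $X_{C^e}$ is not a manifold at all. This proves part (1) of the theorem.

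For part (2), let $W_i$ be the $i$th c.e.\ set. Call $t$ a \emph{growth stage} of $W_i$ if $t=0$ or a new element enters $W_i$ at stage $t$. Put $t\in C_i$ if $t$ is not a growth stage or if there is a later growth stage. Then $C$ is c.e., each $C_i$ omits at most one number, and $C_i=\omega$ exactly when $W_i$ is infinite. In particular, $X_C\cong M$.

Suppose that $A$ computes a homeomorphism from the model $M$ onto $X_C$. Since $M$ is computably compact, $A$ computes moduli of uniform continuity for this map and its inverse. Transporting the contraction modulus of $M$, the oracle $A$ computes a modulus of uniform local connectedness for $X_C$. By Lemma~\ref{lem:fingers}(3), it then computes a function $b$ such that $t\leq b(i)$ whenever $t\notin C_i$. Therefore
\[
W_i\text{ is infinite}\iff\{0,\dots,b(i)\}\subseteq C_i.
\]
So the $\Pi^0_2$-complete set $\{i\mid W_i\text{ is infinite}\}$ is $A$-c.e. In particular, the complement of the halting set is $A$-c.e., and $A$ computes $\jump$. But then $A$ decides the right-hand side, and so $A$ computes $\djump$. \qed

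\section{Proof of Theorem~\ref{thm:borel}}\label{sec:borel}

The space $\mathcal K(Q)$ is computably compact, so there is a computable surjection $\kappa\colon2^\omega\to\mathcal K(Q)$; see \cite{DM}. The set $\kappa(A)$ is $A$-compact, uniformly in $A$. By the first part of Section~\ref{sec:index}, the preimage under $\kappa$ of each set in the theorem is defined by a $\Pi^0_3$ formula in $A\oplus\jump$. These preimages are therefore $\boldsymbol\Pi^0_3$.

We now use a theorem of Saint Raymond \cite[24.20]{Kec}: under a continuous surjection between compact metrisable spaces, a set whose preimage is $\boldsymbol\Pi^0_\xi$ is itself $\boldsymbol\Pi^0_\xi$. This gives the upper bound.

For hardness, embed $M\times E$ in $Q$. The set of $C\subseteq\omega^2$ such that every $C_i$ is cofinite is $\boldsymbol\Pi^0_3$-complete \cite[Section 23.A]{Kec}. By Lemma~\ref{lem:fingers}, the continuous map $C\mapsto Y_C$ reduces it to both sets in the theorem. \qed

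\section{Conclusion: What the bounds say about manifolds}\label{sec:conclusion}

The answers to (Q.1), (Q.2) and (Q.3) are $\djump$, $\Pi^0_4$ and $\boldsymbol\Pi^0_3$, respectively. They depend neither on the dimension nor on the manifold. In this sense a non-triangulable $4$-manifold is exactly as hard to recognise as the circle. The lower bounds use only failures of local connectedness, so that one property already accounts for the full complexity.

Characterisations of manifolds in high dimensions usually begin by requiring the space to be an absolute neighbourhood retract. Dobrowolski and Rubin \cite{DR} showed that the compact ANRs in $\R^m$, for $m\geq3$, form a set that is $\boldsymbol\Pi^0_4$ and not $\boldsymbol\Sigma^0_4$. By Theorem~\ref{thm:borel}, that requirement alone is more complicated than being a closed $n$-manifold. Claim~\ref{claim:modulus} explains the difference: the contractibility of small subsets of a manifold can be tested in the manifolds that approximate it.

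Two questions remain. Our algorithms contain the constants $c$ and $\delta_0$, which depend on $n$ and which we have not computed. We therefore do not determine the complexity of being a closed manifold of unspecified dimension. Also, the proof of Lemma~\ref{lem:duality} uses the absence of boundary, and we do not know whether the same bounds hold for all compact manifolds with boundary.

\end{document}
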